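\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{A Translation from LTL with Past to Deterministic Rabin Automata with Polynomially Many Pairs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{From LTL with Past to Rabin Automata with Polynomially Many Pairs}
\authorrunning{Claude}

\newcommand{\opX}{\mathbf{X}}
\newcommand{\opY}{\mathbf{Y}}
\newcommand{\opF}{\mathbf{F}}
\newcommand{\opG}{\mathbf{G}}
\newcommand{\opO}{\mathbf{O}}
\newcommand{\opH}{\mathbf{H}}
\newcommand{\opU}{\mathbin{\mathbf{U}}}
\newcommand{\opW}{\mathbin{\mathbf{W}}}
\newcommand{\opS}{\mathbin{\mathbf{S}}}
\newcommand{\opWS}{\mathbin{\mathbf{\tilde S}}}
\newcommand{\pLTL}{\mathit{pLTL}}
\newcommand{\LTL}{\mathit{LTL}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\maketitle

\begin{abstract}
We translate linear temporal logic with past to deterministic parity and Rabin automata. A formula with $n\ge1$ future and $m$ past subformulae yields at most $2^{(m+12)2^{n-1}}$ states. Past operators thus cost one exponential rather than two, and the bound is optimal up to the constant $12$. The number of Rabin pairs is at most quadratic in the size of the syntax tree, where earlier bounds are exponential. Two ideas are involved. The first is that a temporal operator can be substituted into a deterministic automaton by running two copies of that automaton. The second is that, along a chain of nested loops, acceptance can alternate only when an ``until'' that was unresolved on one loop is resolved on the next, and that such events can be counted by an amortized argument. We also show that linearly many pairs do not suffice. We determine the exact number of pairs when repeated subformulae are counted once, and its exact order of growth for formulae with only unary temporal operators.
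\end{abstract}

\section{Introduction}
Deterministic automata over infinite words are the usual link between temporal specifications and algorithms for reactive synthesis and probabilistic verification. Two of their parameters govern the cost of these algorithms: the number of states, and the number of Rabin pairs or parity priorities. For linear temporal logic ($\LTL$), introduced by Pnueli~\cite{pnueli}, doubly exponentially many states are necessary~\cite{kv,kr}. The extension of $\LTL$ with past operators ($\pLTL$) has the same expressive power~\cite{lpz}, but is exponentially more succinct~\cite{markey}.

The classic translation builds a nondeterministic B\"uchi automaton and determinizes it~\cite{safra,piterman}. For a formula with $n$ future and $m$ past subformulae, this gives $2^{O(n(n+m)2^{n+m})}$ states and $2^{O(n+m)}$ priorities. Esparza et al.~\cite{eks} gave a direct translation of $\LTL$ to Rabin automata, which Azzopardi, Lidell, and Piterman~\cite{alp} generalized to $\pLTL$. The latter automata have at most $2^{2^{3n+2m+4}}$ states and $2^n$ pairs, where $n$ and $m$ count nodes of the syntax tree and $n$ includes the propositional ones. In 2026, Lidell and Piterman~\cite{lp} extended this approach to limit-deterministic and parity automata, and Ehlers and Khalimov~\cite{ek} gave a new translation from $\LTL$ to parity automata, with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities. These results are optimal in the sense that they are doubly exponential in the size of the formula. That leaves open whether the past belongs in the top exponent, and whether exponentially many pairs are needed.

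In this paper, we show that the answer to both questions is no. Let $u\le n$ be the number of distinct ``until'' subformulae, strong or weak, and $s$ the number of ``until'' and ``since'' nodes in the syntax tree. We construct an automaton with
\[
2^{(m+12)2^{n-1}}\ \text{ states}\qquad\text{and}\qquad \min\{2^{u-2},\,4s^2\}\ \text{ Rabin pairs}\quad(u\ge2).
\]
The number of states is optimal up to the constant $12$, as $(2^m+1)^{2^{n-1}}$ states can be necessary. Even for $m=0$, it removes the polynomial factor from the exponent of the classic bound. As a function of $u$, the bound $2^{u-2}$ is exact. As a function of $s$, we show that the worst case is superlinear, and that it is $\Theta(s^{1.440\ldots})$ for the unary temporal operators with the biconditional. We do not determine the exponent of $s$ for the full logic. We know of no earlier subexponential bound on the number of pairs.

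Several ingredients have precedents. Courcoubetis and Yannakakis~\cite{cy} eliminate one innermost temporal operator at a time in their analysis of Markov chains. Keeping one state for each possible future goes back to Shepherdson~\cite{shepherdson}; the closest use for $\pLTL$ that we know is Wilke's translation to bimachines~\cite{wilke}. The connection between pairs and nested loops is due to Wagner~\cite{wagner}; see also~\cite{nw,cm}. That the limit behavior of the fixed-point subformulae is what matters for acceptance is the insight behind the Master Theorem of~\cite{eks,alp}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:elim} shows how to substitute one temporal operator into an automaton. Section~\ref{sec:flowers} bounds the number of priorities that a formula can require. Section~\ref{sec:main} combines the two into the translation, and Section~\ref{sec:lower} gives the lower bounds. We close with a discussion in Section~\ref{sec:disc}. All omitted proofs are in the appendix.

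\section{Preliminaries}\label{sec:prelim}
\subsection{Infinite Words and \texorpdfstring{$\omega$}{Omega}-automata}
All automata are deterministic and complete. A \emph{parity automaton} (DPA) over $\Sigma$ has a finite set of states $Q$, an initial state $q_I$, and a transition function $\delta\colon Q\times\Sigma\to Q\times[1..d]$, whose second component is the \emph{priority} emitted by the transition. It accepts an infinite word iff the largest priority emitted infinitely often is even. A \emph{Rabin automaton} (DRA) has instead a set of pairs $(A,B)$ of sets of states. It accepts iff, for some pair, the run visits $A$ finitely often and $B$ infinitely often.

By recording the last priority in the state, a DPA with $N$ states becomes one with $Nd$ states whose priorities are attached to states. This automaton is also a DRA, with one pair for each even priority.

\subsection{Linear Temporal Logic with Past}
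Formulae over a finite set $AP$ of propositions are given by
\[
\varphi\Coloneqq\top\mid\bot\mid p\mid\neg\varphi\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi\Leftrightarrow\varphi\mid\opX\varphi\mid\varphi\opU\varphi\mid\varphi\opW\varphi\mid\opY\varphi\mid\varphi\opS\varphi\mid\varphi\opWS\varphi,
\]
and are evaluated at positions $t\ge0$ of words $w=\sigma_0\sigma_1\cdots$ over $2^{AP}$. The formula $\opX\alpha$ holds at $t$ iff $\alpha$ holds at $t+1$, and $\opY\alpha$ holds at $t$ iff $t>0$ and $\alpha$ holds at $t-1$. The truth values of $\alpha\opU\beta$ and $\alpha\opW\beta$ are the least and the greatest solution of the first equation below. Those of $\alpha\opS\beta$ and $\alpha\opWS\beta$ solve the second, with $x(-1)=0$ and $x(-1)=1$, respectively:
\begin{equation}\label{eq:expand}
x(t)=\beta(t)\lor\bigl(\alpha(t)\land x(t+1)\bigr),\qquad x(t)=\beta(t)\lor\bigl(\alpha(t)\land x(t-1)\bigr).
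\end{equation}
The language $\mathcal L(\varphi)$ consists of the words that satisfy $\varphi$ at position $0$.

We write $\opF\alpha$ for $\top\opU\alpha$, $\opG\alpha$ for $\neg\opF\neg\alpha$, $\opO\alpha$ for $\top\opS\alpha$, and $\opH\alpha$ for $\neg\opO\neg\alpha$. The remaining operators of~\cite{alp}, namely $\mathbf R,\mathbf M,\mathbf{\tilde B},\mathbf B,\mathbf{\tilde Y}$, are the De Morgan duals of $\mathbf U,\mathbf W,\mathbf S,\mathbf{\tilde S},\mathbf Y$. They can be expressed without duplicating operands, so our upper bounds cover them. A formula is \emph{unary} if its temporal operators are among $\opX,\opY,\opF,\opG,\opO,\opH$.

A \emph{future} formula is one rooted with $\opX$, $\mathbf U$, or $\mathbf W$, and a \emph{past} formula is one rooted with $\opY$, $\mathbf S$, or $\mathbf{\tilde S}$. Both are \emph{temporal}. We measure a formula $\varphi$ by four numbers:
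\begin{itemize}
\item $n$ and $m$, the numbers of distinct future and past subformulae;
\item $u$, the number of distinct subformulae rooted with $\mathbf U$ or $\mathbf W$;
\item $s$, the number of binary temporal nodes of the syntax tree, counted with repetitions.
\end{itemize}

\section{Eliminating a Temporal Operator}\label{sec:elim}
Call a temporal formula $\psi$ over $AP$ \emph{basic} if its operands contain no temporal operator. Let $z\notin AP$, and let $w^\psi$ be the word $w$ with $z$ added at the positions where $\psi$ holds. Given a DPA $\A$ over $2^{AP\cup\{z\}}$, we want a DPA that reads $w$ and simulates $\A$ on $w^\psi$. If $\psi$ is a past formula, one extra bit of memory suffices. If $\psi$ is a future formula, then the values of $z$ on a prefix depend on the remaining word, but only through one bit. We therefore run a copy of $\A$ for each value of this bit.

\begin{definition}[Update maps]
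Let $\psi$ be a basic future formula and $\sigma$ a letter. We define maps $h_\sigma,\ell_\sigma\colon\{0,1\}\to\{0,1\}$ by
\begin{align*}
h_\sigma(b)&=\ell_\sigma(b)=\beta(\sigma)\lor(\alpha(\sigma)\land b)&&(\psi=\alpha\opU\beta\text{ or }\psi=\alpha\opW\beta),\\
h_\sigma(b)&=\alpha(\sigma),\quad \ell_\sigma(b)=b&&(\psi=\opX\alpha).
\end{align*}
The \emph{default value} $e$ is $1$ if $\psi$ is rooted with $\mathbf W$, and $0$ otherwise.
\end{definition}
Each $h_\sigma$ is the identity or a constant. In the latter case we call $\sigma$ a \emph{reset}. A reset reveals which copy was right.

\begin{definition}[The two-copy automaton]
Let $\A$ have priorities in $[1..d]$, with $d$ even. The states of $\A[\psi]$ are the tuples $\langle q_0,c_0,q_1,c_1\rangle\in(Q\times[1..d])^2$, starting with $\langle q_I,1,q_I,1\rangle$. On reading $\sigma$, let
\[
(q'_b,p_b)=\delta\bigl(q_{h_\sigma(b)},\ \sigma\cup\{z\mid \ell_\sigma(b)=1\}\bigr)\qquad(b=0,1).
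\]
The automaton moves to $\langle q'_0,c'_0,q'_1,c'_1\rangle$, where:
\begin{itemize}
\item if $h_\sigma$ is the identity, then $c'_b=\max(c_b,p_b)$ and the priority emitted is $p_e$;
\item if $h_\sigma$ is the constant $a$, then $c'_b=p_b$ and the priority emitted is $d+c_a$.
\end{itemize}
\end{definition}
Informally, the low priorities follow the copy that is right if there are no further resets. The high priorities report, with a delay, on the copy that has just been proved right.

\begin{example}
Let $\A$ recognize $\opG z$, emitting $2$ until it falls into a sink that emits $1$, and let $\psi=\opF p$. On a letter without $p$, copy $0$ falls into the sink and $\A[\psi]$ emits $1$. On a letter with $p$, both copies continue from copy $1$, and from the second letter on the priority emitted is $4$. Thus $\A[\psi]$ recognizes $\opG\opF p$.
\end{example}

\begin{lemma}\label{lem:elim}
Let $\A$ have $N$ states and priorities in $[1..d]$, with $d$ even, and let $\psi$ be basic. Then $\{w\mid \A\text{ accepts }w^\psi\}$ is recognized by a DPA with
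\begin{enumerate}
\item $2N$ states and priorities in $[1..d]$, if $\psi$ is a past formula;
\item $(Nd)^2$ states and priorities in $[1..2d]$, if $\psi$ is a future formula.
\end{enumerate}
\end{lemma}

We apply the lemma to the temporal subformulae in turn, outermost first. The counters $c_b$ do little harm, because they are large only in the last steps, after which few squarings remain.

\begin{proposition}\label{prop:states}
Every formula with $n\ge1$ is recognized by a DPA with at most $2^{(m+12)2^{n-1}-n}$ states and $2^{n+1}$ priorities.
\end{proposition}

\section{Flowers and the Number of Priorities}\label{sec:flowers}
The number of priorities that are really needed depends only on the language.

\begin{definition}[Flowers]
A \emph{flower with $K$ petals} for a language $L$ is a tuple of non-empty finite words $(v_0;v_1,\dots,v_K)$ with the following property. Among the words $v_0v_{k_1}v_{k_2}\cdots$ with $k_i\in[1..K]$, the language $L$ contains either exactly those for which $\limsup_i k_i$ is even, or exactly those for which it is odd. We write $\kappa(\varphi)$ for the largest number of petals of a flower for $\mathcal L(\varphi)$.
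\end{definition}

The next lemma is known~\cite{wagner,nw,cm}. The appendix includes a proof for our conventions.

\begin{lemma}\label{lem:wagner}
Let $\varphi$ be a formula and $\kappa=\kappa(\varphi)$.
\begin{enumerate}
\item Every DPA for $\varphi$ can be given new priorities in $[1..\kappa+1]$ without changing its language.
\item Every DPA for $\varphi$ has at least $\kappa$ priorities, and every DRA at least $\lfloor\kappa/2\rfloor$ pairs.
\end{enumerate}
\end{lemma}

\subsection{Phases and Windows}
Fix a formula $\varphi$ and a flower $(v_0;v_1,\dots,v_K)$ for it. By appending copies of $v_1$ to $v_0$, we may assume that $|v_0|>n$. Let $\Gamma$ contain the subformulae of $\varphi$, and all formulae obtained from them by replacing one node, together with its subtree, by $\top$ or $\bot$.

For each $\psi\in\Gamma$, take a DPA for $\opF(\#\land\psi)$, where $\#$ is fresh. For finite words without $\#$, write $v\approx v'$ if they induce the same map on states in all these automata. This is a congruence of finite index. By marking a position with $\#$, we see that replacing a factor of a word by a congruent one does not affect the truth of any $\psi\in\Gamma$ outside that factor. Choose $\eta\ge1$ such that $v^\eta v^\eta\approx v^\eta$ for all $v$, and put
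\begin{equation}\label{eq:words}
w_1=v_1^\eta,\qquad w_{k+1}=(w_kv_{k+1}w_kw_k)^\eta,\qquad \bar v=v_0w_Kw_K .
\end{equation}
The words $\bar vw_1^\omega,\dots,\bar vw_K^\omega$ alternate between satisfying and violating $\varphi$. We compare them on their common prefix.

\begin{definition}[Streams and windows]
The \emph{stream} $[\psi]_k$ of $\psi$ in \emph{phase} $k$ assigns to each position of $\bar v$ the truth value of $\psi$ at that position of $\bar vw_k^\omega$. The \emph{window} $P_k$ consists of the last $|w_k|$ positions of $\bar v$.
\end{definition}
Thus $P_1\subseteq\dots\subseteq P_K$. We regard each window as a cycle, in which the first position follows the last. Each operator then has a \emph{local equation} on the cycle: Boolean operators act pointwise, $\opX$ and $\opY$ rotate, and the binary temporal operators obey~\eqref{eq:expand}.

For a binary temporal operator, we call the constant stream $\mathbf 1$ \emph{neutral} for the left operand, and $\mathbf 0$ \emph{neutral} for the right operand. A binary temporal formula is \emph{idle} in phase $k$ if the streams of both operands in that phase are neutral on $P_k$.

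\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item If $j\le k$, then the streams $[\psi]_k$, for $\psi\in\Gamma$, satisfy the local equations on the cycle $P_j$.
\item Consider either equation~\eqref{eq:expand} on a cycle. If some operand is neutral, then every solution is constant. If some operand is not neutral, then there is exactly one solution.
\item If $\psi\in\Gamma$ is rooted with $\mathbf U$ (with $\mathbf W$) and is idle in phase $k$, then $[\psi]_k$ is $\mathbf 0$ (is $\mathbf 1$) on $P_k$.
\end{enumerate}
\end{lemma}

\subsection{Counting the Phases}
\emph{Step $k$} is the passage from phase $k$ to phase $k+1$. A formula $\psi$ \emph{changes} at step $k$ if $[\psi]_k\ne[\psi]_{k+1}$. In particular, $\varphi$ changes at each of the $K-1$ steps.

\begin{definition}[Waking]
A binary temporal formula \emph{wakes} at step $k$ if it is idle in phase $k$, is not idle in phase $k+1$, and neither of its operands changes at step $k$.
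\end{definition}

\begin{example}
For $\opG\opF p$, take $v_1=\varnothing$ and $v_2=\{p\}$. The stream of $p$ never changes. It is $\mathbf 0$ on $P_1$ but not on $P_2$, so $\opF p$ wakes at step $1$.
\end{example}

\begin{lemma}\label{lem:wake}
If a subformula $\psi$ of $\varphi$ changes at step $k$, then some subformula of $\psi$ rooted with $\mathbf U$ or $\mathbf W$ wakes at step $k$.
\end{lemma}

Before a formula can wake a second time, something below it must wake. Hence each ``until'' can at most double the number of steps.

\begin{proposition}\label{prop:exp}
For every formula, $\kappa(\varphi)\le\lceil2^{u-1}\rceil$.
\end{proposition}

In a syntax tree this doubling cannot be sustained. A node can wake only while one of its operands is neutral. At such times its own stream is constant on the window, so it shows its parent just one bit of what happens below. Switching between hiding and passing on information requires activity in a second operand, which can be charged to the smaller subtree. The appendix makes this precise by means of a potential function.

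\begin{theorem}\label{thm:quad}
For every formula, $\kappa(\varphi)\le7s^2+1$.
\end{theorem}

For unary formulae we obtain the exact exponent. Let $\tau=(1+\sqrt5)/2$ and $\rho=\log_\tau2=1.440\ldots$

\begin{proposition}\label{prop:unary}
For every unary formula, $\kappa(\varphi)\le2s^\rho+1$.
\end{proposition}

\section{From \texorpdfstring{$\pLTL$}{pLTL} to DPA and DRA}\label{sec:main}
We now assemble the translation. We build the automaton of Proposition~\ref{prop:states}, replace its priorities as in Lemma~\ref{lem:wagner}, and move them to the states.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a formula with $n\ge1$, and let $K=\min\{\lceil2^{u-1}\rceil,\,7s^2+1\}$. One can construct a deterministic automaton for $\varphi$ with at most
\[
2^{(m+12)2^{n-1}}
\]
states that is both a parity automaton with at most $K+1$ priorities and a Rabin automaton with at most $\lceil K/2\rceil$ pairs. If $\varphi$ is unary, the same holds with $K=\min\{\lceil2^{u-1}\rceil,\,\lfloor2s^\rho\rfloor+1\}$.
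\end{theorem}

For $u\ge2$ this gives at most $\min\{2^{u-2},4s^2\}$ pairs. For any fixed number of future subformulae, the automaton has $2^{O(m)}$ states and a bounded number of pairs, however past and future are nested.

\section{Lower Bounds}\label{sec:lower}
We begin with the number of states. As in~\cite{kv,kr}, the automaton is forced to remember a set of sets. In our case, each past operator makes it remember one more.

\begin{theorem}\label{thm:lowstates}
For all $n\ge1$ and $m\ge0$ there is a formula with $n$ future nodes, $m$ past nodes, and $O(n+m)$ nodes in all, for which every DPA and every DRA has at least $(2^m+1)^{2^{n-1}}$ states.
\end{theorem}

The formula uses the biconditional. Expanding it leaves the numbers of distinct future and past subformulae unchanged. We turn to the number of pairs.

\begin{theorem}\label{thm:lowpairs}
\begin{enumerate}
\item For every $u\ge2$ there is a formula with $u$ distinct subformulae rooted with $\mathbf U$, no other temporal subformulae, and $O(u)$ distinct subformulae in all, for which every DRA has at least $2^{u-2}$ pairs.
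\item There are unary formulae with at most $s$ binary temporal nodes for which every DRA has $\Omega(s^\rho)$ pairs.
\item There are formulae without $\Leftrightarrow$ and with at most $s$ binary temporal nodes for which every DRA has $\Omega(s^{1.07})$ pairs.
\end{enumerate}
None of these formulae contains a past operator.
\end{theorem}

\begin{corollary}\label{cor:tight}
In the worst case, a smallest DPA or DRA for a formula with $n\ge1$ future and $m$ past subformulae has $2^{(m+c)2^{n-1}}$ states, where $0<c\le12$. The worst-case number of Rabin pairs is exactly $2^{u-2}$ for $u\ge2$, and is $\Theta(s^\rho)$ for unary formulae.
\end{corollary}

\section{Discussion}\label{sec:disc}
We gave a translation from $\pLTL$ to deterministic parity and Rabin automata that uses no intermediate nondeterministic automaton. Compared with~\cite{alp}, the number of past operators moves from the top exponent to a linear factor of the lower one, and the number of pairs drops from exponential to quadratic. Together, Theorems~\ref{thm:quad} and~\ref{thm:lowpairs} show that exponentially many pairs can be needed only when the size of a formula is measured with sharing of subformulae.

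Since the bounds on $\kappa(\varphi)$ concern the language, they also apply to the parity automata of~\cite{piterman,lp,ek} once their priorities are recomputed. Recomputing priorities takes time polynomial in the automaton~\cite{cm}, but needs the whole automaton. Our construction can be explored on the fly only with the $2^{n+1}$ priorities of Proposition~\ref{prop:states}. Unlike those of~\cite{alp,lp}, its states are not labeled by formulae.

Some questions remain. For the full logic, the worst-case number of pairs lies between $\Omega(s^{1.44})$ and $O(s^2)$, and without the biconditional our lower bound is only $\Omega(s^{1.07})$. We have not closed these gaps. Our lower bounds use a growing number of propositions, and it would be interesting to know what holds over a fixed alphabet. Finally, we would like an on-the-fly construction that emits only polynomially many priorities.

\appendix
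\section{Omitted Proofs and Related Definitions}

\subsection{Section~\ref{sec:elim}}
We first show that one of the two copies always follows the true run.

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
1) Add one bit to the state. For $\opY\alpha$ it holds the previous value of $\alpha$, initially $0$. For $\alpha\opS\beta$ and $\alpha\opWS\beta$ it holds the previous value of $\psi$, initially $0$ and $1$, respectively. The bit and the current letter determine the current value of $\psi$, which is passed to $\A$ as the value of $z$.

2) We show that $\A[\psi]$ is correct. Let $x_t$ be the truth value at $t$ of $\alpha$ if $\psi=\opX\alpha$, and of $\psi$ otherwise. Then $x_t=h_{\sigma_t}(x_{t+1})$, and $\psi$ has the value $\ell_{\sigma_t}(x_{t+1})$ at $t$. Let $\bar q_t$ be the state of $\A$ after $t$ letters of $w^\psi$, and $\bar p_t$ the priority that it emits at position $t$. By induction on $t$, the state of $\A[\psi]$ after $t$ letters of $w$ satisfies
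\[
q_{x_t}=\bar q_t,\qquad c_{x_t}=\max\{1,\bar p_r,\dots,\bar p_{t-1}\},
\]
where $r$ is the position of the last reset before $t$, or $0$ if there is none. Indeed, for $b=x_{t+1}$, the pair $(q'_b,p_b)$ is computed from $q_{x_t}=\bar q_t$ and the letter of $w^\psi$ at $t$, so it equals $(\bar q_{t+1},\bar p_t)$. If $\sigma_t$ is not a reset, then also $b=x_t$, so the counter is updated correctly in both cases.

Suppose that $w$ has finitely many resets. Then $\psi$ is rooted with $\mathbf U$ or $\mathbf W$, and from some point on $\alpha$ holds and $\beta$ fails. From that point $x_t=e$, and $\A[\psi]$ emits $\bar p_t$.

Suppose that $w$ has infinitely many resets. At a reset in position $t$, the constant $a$ equals $x_t$. Thus, at every reset but the first, $\A[\psi]$ emits $d$ plus the largest priority emitted by $\A$ from the previous reset up to $t-1$. All other letters emit at most $d$. The largest priority emitted infinitely often is therefore $d+\limsup_t\bar p_t$, and $d$ is even.
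\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:states}]
A past operator outside the scope of all temporal operators is evaluated only at position $0$. There $\opY\alpha$, $\alpha\opS\beta$, and $\alpha\opWS\beta$ can be replaced by $\bot$, $\beta$, and $\alpha\lor\beta$. We do so until every past operator is in the scope of a future operator. This creates no new temporal subformulae. If none remains, three states suffice. Otherwise, since the claimed bounds increase with $n$ and $m$, we may assume that $\varphi$ itself has this form.

List the temporal subformulae as $\psi_1,\dots,\psi_{n+m}$, each before its proper subformulae. Then $\psi_1$ is a future formula. Take fresh propositions $z_1,\dots,z_{n+m}$. Let $\varphi_0$ be $\varphi$ with each maximal temporal subformula $\psi_j$ replaced by $z_j$, and let $\psi'_i$ be $\psi_i$ with the same replacement made in its operands. Each $\psi'_i$ is basic and mentions only $z_j$ with $j>i$. Substituting $\psi'_1,\psi'_2,\dots$ for $z_1,z_2,\dots$ in this order turns $\varphi_0$ into $\varphi$.

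The formula $\varphi_0$ has a DPA with three states and $d=2$. Apply Lemma~\ref{lem:elim} once for each substitution, and follow the binary logarithm $\lambda$ of the number of states. The $j$th future substitution meets $d=2^j$ and turns $\lambda$ into $2\lambda+2j$. A past substitution adds $1$, and is followed by at most $n-1$ future ones. In the end $d=2^{n+1}$ and
\[
\lambda\le2^n\log_23+\sum_{j=1}^n2j\,2^{n-j}+m2^{n-1}=(m+8+2\log_23)\,2^{n-1}-2n-4 ,
\]
which is less than $(m+12)2^{n-1}-n$.
\end{proof}

\subsection{Section~\ref{sec:flowers}}

\begin{proof}[Proof of Lemma~\ref{lem:wagner}]
1) We may ignore unreachable states. A \emph{loop} is the set of transitions of a non-empty closed path. It is accepting if its largest priority is even. Define the \emph{rank} of a loop $C$ as the least positive integer that is even iff $C$ is accepting, and is at least the rank of every loop properly contained in $C$.

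An inclusion-minimal loop of rank $r\ge3$ contains one of rank $r-1$. So a loop of rank $r\ge2$ yields $r-1$ nested loops that are alternately accepting and rejecting. Closed paths that traverse these loops from a common state form a flower with $r-1$ petals. Hence all ranks are at most $\kappa+1$.

For a transition $f$, let $C(f)$ be the union of all loops that contain $f$ and no larger priority than that of $f$. If this union is non-empty, it is a loop, and we give $f$ its rank as the new priority. Otherwise we give $f$ the priority $1$. Let $C$ be a loop, and let $f^*$ have the largest old priority in $C$. Then $C(f)\subseteq C(f^*)$ for all $f\in C$. So the largest new priority in $C$ is the rank of $C(f^*)$, which is even iff $C$ was accepting.

2) Take a flower with $K=\kappa$ petals. Form the words~\eqref{eq:words}, with $\approx$ now meaning equal action on the states of the given automaton. Each $w_k$ leads from the state reached on $\bar v$ back to that state. Since $w_k$ is a prefix of $w_{k+1}$, these closed paths are nested, and they are alternately accepting and rejecting. In a DPA, their largest priorities therefore increase strictly. In a DRA, a pair that accepts two of them accepts all those in between, so each accepting one needs its own pair.
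\end{proof}

We turn to the basic properties of streams.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
1) We have $w_jw_j\approx w_j$. Since $w_k$ begins with $w_j$, we also have $w_jw_k\approx w_k$. Write $\bar v=v'w_jw_j$ and consider the word
\[
v'w_j\,(w_j)(w_j)(w_j)\,w_k^\omega .
\]
Choose one of the three bracketed copies. Contract the displayed copies of $w_j$ on its left to one, and absorb those on its right into the first $w_k$. This gives $\bar vw_k^\omega$, with the chosen copy at $P_j$, and does not affect the truth values in that copy. So all three copies carry the values $[\psi]_k$ on $P_j$. The semantics of the operators, applied in the middle copy, gives the equations on the cycle.

2) If $\alpha=\mathbf 1$, then $x(t)\ge x(t\pm1)$ all around the cycle. If $\beta=\mathbf 0$, then $x(t)\le x(t\pm1)$. In both cases $x$ is constant. If $\alpha(t)=0$ or $\beta(t)=1$ for some $t$, then the equation at $t$ reads $x(t)=\beta(t)$, and the other equations determine the remaining values one by one.

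3) By the same contraction, every copy of $w_k$ in the tail of $\bar vw_k^\omega$ carries the same values as $P_k$. So from $P_k$ onward the left operand always holds and the right operand never does.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wake}]
We show by induction that $\psi$ does not change at step $k$ if no such subformula wakes. Atomic formulae never change, so assume that the operands of $\psi$ do not change. For Boolean and past operators, the stream of $\psi$ is determined by those of its operands. For $\opX\alpha$ this is clear except at the last position of $\bar v$. There, by Lemma~\ref{lem:cycle}.1, its value in both phases is that of $\alpha$ at the first position of $P_k$.

Let $\psi$ be rooted with $\mathbf U$ or $\mathbf W$. As it does not wake, it is either not idle in phase $k$, or idle in both phases. The streams $[\psi]_k$ and $[\psi]_{k+1}$ agree on $P_k$, by Lemma~\ref{lem:cycle}.1 and~2 in the first case and by Lemma~\ref{lem:cycle}.3 in the second. Going backward with~\eqref{eq:expand}, they agree on all of $\bar v$.
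\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
If $u=0$, there are no steps by Lemma~\ref{lem:wake}. Otherwise, list the subformulae rooted with $\mathbf U$ or $\mathbf W$ as $\psi_1,\dots,\psi_u$, each after its proper subformulae. Let $E_i$ be the set of steps at which $\psi_i$ wakes.

Let $k<k'$ be in $E_i$. Then $\psi_i$ is not idle in phase $k+1$ but is idle in phase $k'$. Since the windows grow, one of its operands changes at a step strictly between $k$ and $k'$. That step lies in some $E_j$ with $j<i$. Hence $|E_i|\le1+\sum_{j<i}|E_j|$, and so $\sum_{j<u}|E_j|\le2^{u-1}-1$.

It remains to show that every step $k$ lies in some $E_j$ with $j<u$. Suppose not. Then $\psi_u$ wakes at step $k$, and no subformula that does not contain $\psi_u$ changes. At some position of $P_{k+1}$, the operands of $\psi_u$ determine its value. So $[\psi_u]_k$ and $[\psi_u]_{k+1}$ agree up to that position, and in particular on $v_0$. The subformulae properly containing $\psi_u$ are rooted with Boolean operators, past operators, or $\opX$. By induction, if $\opX$ is nested at most $i$ deep in one of them, its two streams agree on the first $|v_0|-i$ positions. As $|v_0|>n$, the formula $\varphi$ has the same value at position $0$ in both phases, a contradiction.
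\end{proof}

In the next two proofs, subformulae are identified with nodes of the syntax tree. For a node $\psi$, let $s(\psi)$ be the number of binary temporal nodes in its subtree, and $T(\psi)$ the set of steps at which one of these wakes. By Lemma~\ref{lem:wake}, $\psi$ changes only at steps in $T(\psi)$. In particular, $|T(\varphi)|=K-1$. The first proof follows a heavy path of the tree, in the sense of Sleator and Tarjan~\cite{st}.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For a constant stream $c\in\{\mathbf 0,\mathbf 1\}$, let $T_c(\psi)$ consist of $T(\psi)$ and the steps $k$ such that $[\psi]_k=c$ on $P_k$, but $[\psi]_{k+1}\neq c$ on $P_{k+1}$. If $s(\psi)=0$, then $T(\psi)=\varnothing$, and $|T_c(\psi)|\le1$ because the windows grow. We prove by structural induction that
\[
|T_c(\psi)|\le7s(\psi)^2\qquad\text{whenever }s(\psi)\ge1 .
\]

\subparagraph*{The path.}
Choose a path $\psi_0,\psi_1,\dots,\psi_\ell=\psi$ from a leaf, such that $\psi_{h-1}$ is an operand of $\psi_h$ with the largest value of $s$. We call the indices \emph{levels}, and add an extra level $\ell+1$. If $\psi_h$ is binary, let $\gamma_h$ be its other operand. If $\psi_h$ is binary and temporal, let $c_h$ be the stream that is neutral for $\psi_{h-1}$; its negation $\neg c_h$ is neutral for $\gamma_h$. Put $c_{\ell+1}=c$. For $h\in[1..\ell]$ define
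\[
L_h=\begin{cases}
T_{\neg c_h}(\gamma_h)&\text{if $\psi_h$ is binary and temporal,}\\
T(\gamma_h)&\text{if $\psi_h$ is binary and Boolean,}\\
\varnothing&\text{otherwise.}
\end{cases}
\]
We say that step $k$ \emph{touches} level $h$ if $k\in L_h$.

\subparagraph*{The potential.}
A \emph{configuration} consists of a window $P$ and a \emph{side stream} on $P$ for each binary level. The configuration of phase $k$ has the window $P_k$ and the side streams $[\gamma_h]_k$. A binary temporal level is \emph{closed} if its side stream is neutral. Levels $0$ and $\ell+1$ are always closed. All other levels are \emph{open}. By Lemma~\ref{lem:cycle}.2, an open level $h$ defines a map on streams over $P$: given a stream for $\psi_{h-1}$, it returns the unique solution of the local equation of $\psi_h$.

A \emph{segment} is a pair $(i,j)$ of consecutive closed levels. For $b\in\{0,1\}$, let $f_b$ be the result of passing the constant stream $b$ through the levels $i+1,\dots,j-1$. If $i=0$, we pass the stream of the leaf $\psi_0$ instead, for both values of $b$. The \emph{value} of the segment is
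\[
3-|\{c_j,f_0,f_1\}|\ \in\{0,1,2\}.
\]
The \emph{potential} of a configuration is the sum of the values of its segments. Let $\Phi_k$ be the potential of phase $k$. We make three claims.

\subparagraph*{Claim 1.}
\emph{Closing an open level $h$, by making its side stream neutral, raises the potential by at most $2$.}

A segment $(i,j)$ with streams $f_b$ splits into $(i,h)$ with streams $f'_b$ and $(h,j)$ with streams $f''_b$. Let $G$ be the map of level $h$ before it was closed, and $H$ the composed map of the levels $h+1,\dots,j-1$. Then $f_b=H(G(f'_b))$ and $f''_b=H(b)$. If $f'_b=c_h$, then $G(f'_b)$ is constant by Lemma~\ref{lem:cycle}.2, so $f_b\in\{f''_0,f''_1\}$. Therefore
\[
|\{c_j,f_0,f_1\}|\le|\{c_j,f''_0,f''_1\}|+|\{c_h,f'_0,f'_1\}|-1 ,
\]
which is the claim.

\subparagraph*{Claim 2.}
\emph{If step $k$ touches $N$ levels, then $\Phi_{k+1}\le\Phi_k+2N$.}

A level that is not touched has the same side stream on $P_k$ in both phases, and is closed in both or open in both. Start from the configuration of phase $k$. Close, one at a time, the levels that are open in phase $k$ and closed in phase $k+1$. All of them are touched, and by Claim~1 each raises the potential by at most $2$. Call the resulting configuration $\mathcal I$.

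Now consider a segment $(i,j)$ of phase $k+1$. If a level strictly between $i$ and $j$ is touched, we charge the value of the segment, which is at most $2$, to that level. The level is open in phase $k+1$, so it has not been charged before.

Otherwise $(i,j)$ is also a segment of $\mathcal I$, with the same side streams on $P_k$. Let $\chi_b\in\Gamma$ be $\psi_{j-1}$ with the node $\psi_i$ replaced by the constant $b$, or $\psi_{j-1}$ itself if $i=0$. By Lemma~\ref{lem:cycle}.1, the streams of $\chi_b$ and its subformulae in phase $k+1$ satisfy the local equations on both $P_{k+1}$ and $P_k$. Open levels have unique solutions. So $f_b$ in phase $k+1$ is $[\chi_b]_{k+1}$ on $P_{k+1}$, and $f_b$ in $\mathcal I$ is its restriction to $P_k$. Restriction cannot separate equal streams, so the value of the segment in phase $k+1$ is at most its value in $\mathcal I$. As values are non-negative, the claim follows.

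\subparagraph*{Claim 3.}
\emph{If $k\in T_c(\psi)$ and step $k$ touches no level, then $\Phi_{k+1}\le\Phi_k-1$.}

The two phases have the same segments, and $\mathcal I$ is the configuration of phase $k$. So no value increases. No node off the path wakes at step $k$. Hence either some $\psi_j$ on the path wakes, or $\psi$ does not change and ceases to equal $c$ on the window; in the latter case put $j=\ell+1$. In both cases level $j$ is closed in both phases, and $[\psi_{j-1}]_{k+1}$ equals $c_j$ on $P_k$ but not on $P_{k+1}$.

Let $(i,j)$ be the segment ending at $j$. If $i>0$, then $[\psi_i]_{k+1}$ is constant on $P_{k+1}$ by Lemma~\ref{lem:cycle}.1 and~2. So, whether or not $i=0$, the stream $[\psi_{j-1}]_{k+1}$ on $P_{k+1}$ is one of $f_0,f_1$. Restriction to $P_k$ thus identifies two distinct elements of $\{c_j,f_0,f_1\}$, and the value of this segment drops.

\subparagraph*{Counting.}
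Let $r$ be the number of binary temporal levels. Then $\Phi_1\le2r+2$ and $\Phi_K\ge0$. By Claims~2 and~3, at most $\Phi_1+2\sum_h|L_h|$ steps of $T_c(\psi)$ touch no level. Hence
\[
|T_c(\psi)|\le2+2r+3\sum_h|L_h| .
\]
Write $s_h=s(\psi_h)$, and $g=s(\gamma_h)\le s_{h-1}$ for a binary level $h$. If the level is Boolean, then $s_h=s_{h-1}+g$, and the inductive hypothesis gives
\[
3|L_h|\le21g^2\le7(s_h^2-s_{h-1}^2).
\]
If it is temporal, then $s_h=s_{h-1}+g+1$, so $s_h^2-s_{h-1}^2\ge3g^2+1$ and
\[
2+3|L_h|\le21g^2+5\le7(s_h^2-s_{h-1}^2)-2 .
\]
The first level with $s_h>0$ is temporal, so $r\ge1$. Summing over the levels gives $|T_c(\psi)|\le7s(\psi)^2$. Taking $\psi=\varphi$, we get $K-1\le7s^2$.
\end{proof}

In a unary formula, every binary temporal node has a neutral left operand in all phases. This allows a sharper count.

\begin{proof}[Proof of Proposition~\ref{prop:unary}]
We show by induction that $|T(\psi)|\le(\tau s(\psi))^\rho=2s(\psi)^\rho$ for each node $\psi$ of the form $\top\opU\beta$ or $\top\opS\beta$. Summing over the maximal such nodes of $\varphi$ then gives $K-1\le2s^\rho$.

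Let $\chi_1,\dots,\chi_r$ be the maximal binary temporal nodes of $\beta$, in non-increasing order of $s(\chi_i)$. By Lemma~\ref{lem:cycle}, each $[\chi_i]_k$ is constant on $P_k$. Let $x^k\in\{0,1\}^r$ be the vector of these constants, and let $D=T(\psi)\setminus\bigcup_iT(\chi_i)$.

The vectors $x^k$ with $k\in D$ are distinct. Indeed, let $k<k'$ be in $D$ with $x^k=x^{k'}$. Then $x^{k+1}=x^{k'}$, so $[\beta]_{k+1}$ and $[\beta]_{k'}$ agree on $P_{k+1}$ by Lemma~\ref{lem:cycle}.1. But $\psi$ wakes at both steps, so there the second stream is $\mathbf 0$ and the first is not.

Put $c_i=(\tau s(\chi_i))^\rho$ for $i\le r$, and $c_{r+i}=2^{-i}$ for $i\ge1$. Let $R_j=\sum_{i>j}c_i$. By the inductive hypothesis, coordinate $i$ of $x^k$ changes at most $c_i$ times. For $j\le r$, the last $r-j$ coordinates therefore take at most $1+\sum_{j<i\le r}c_i=R_j$ values. For $j>r$ we have $2^jR_j=2^r$. Hence $|D|\le2^jR_j$ for all $j\ge0$.

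Since $\sum_{i\ge1}\tau^{-i}=\tau$, the numbers $p_i=c_i^{1/\rho}/(\tau s(\psi))$ sum to $1$. Put $\pi_0=1$ and $\pi_i=p_i^{1-\rho}$. This sequence is non-decreasing, so
\[
(\tau s(\psi))^\rho=\sum_{i\ge1}\pi_ic_i=R_0+\sum_{j\ge0}(\pi_{j+1}-\pi_j)R_j\ge R_0+|D|\Bigl(\sum_{i\ge1}2^{-i}\pi_i-1\Bigr).
\]
All series converge, as $\pi_i=O((2/\tau)^i)$. By H\"older's inequality,
\[
\tau=\sum_{i\ge1}(2^{-i}\pi_i)^{1/\rho}\,p_i^{1-1/\rho}\le\Bigl(\sum_{i\ge1}2^{-i}\pi_i\Bigr)^{1/\rho}.
\]
So $\sum_i2^{-i}\pi_i\ge2$, and $(\tau s(\psi))^\rho\ge R_0+|D|\ge|T(\psi)|$.
\end{proof}

\subsection{Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exp}, Theorem~\ref{thm:quad}, and Proposition~\ref{prop:unary}, we have $\kappa(\varphi)\le K$. By Lemma~\ref{lem:wagner}.1, whose proof is effective, the DPA of Proposition~\ref{prop:states} can be given priorities in $[1..K+1]$. Moving the priorities to the states multiplies the number of states by at most $K+1\le2^{n-1}+1\le2^n$. There are $\lceil K/2\rceil$ even numbers in $[1..K+1]$, and each gives one Rabin pair.
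\end{proof}

\subsection{Section~\ref{sec:lower}}
For the bound on states, we chain the past operators into a shift register.

\begin{proof}[Proof of Theorem~\ref{thm:lowstates}]
Define
\[
\zeta_0=\bigwedge_{i=1}^{n-1}(p_i\Leftrightarrow\opF q_i),\qquad \zeta_j=r_j\opS(c_j\land\zeta_{j-1})\quad(j\in[1..m]),\qquad\varphi=\opF(\#\land\zeta_m).
\]
Thus $r_j$ makes $\zeta_j$ retain its previous value, and $c_j$ copies $\zeta_{j-1}$ into it. For $x\subseteq[1..n-1]$, write $p_x=\{p_i\mid i\in x\}$ and $q_x=\{q_i\mid i\in x\}$.

Let $g$ assign to each such $x$ either a subset of $[1..m]$ or the symbol $*$. There are $(2^m+1)^{2^{n-1}}$ such maps. We encode $g$ by the following finite word $v_g$.
\begin{itemize}
\item First comes the letter $p_x\cup\{c_1,\dots,c_m,\#\}$ for each $x$ with $g(x)=*$.
\item Then, for $j=m,\dots,1$ in turn, comes the letter $\{r_{j+1},\dots,r_m\}$, followed by the letter $p_x\cup\{c_1,\dots,c_j,r_j,\dots,r_m\}$ for each $x$ with $g(x)\neq*$ and $j\in g(x)$.
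\end{itemize}
Continue $v_g$ by a suffix in which exactly the propositions of $q_y$ occur among the $q_i$. In $v_g$, the formula $\zeta_0$ then holds at a letter whose $p$-part is $p_x$ iff $x=y$. So $\#\land\zeta_m$ holds somewhere in $v_g$ iff $g(y)=*$. The block for $j$ first clears $\zeta_1,\dots,\zeta_j$, then sets $\zeta_j$ iff $g(y)$ is a set containing $j$. It leaves $\zeta_{j+1},\dots,\zeta_m$ unchanged.

Consequently, $v_g\,q_y\,\varnothing^\omega$ satisfies $\varphi$ iff $g(y)=*$. If $g(y)\ne*$, then
\[
v_g\,\bigl(q_y\cup\{\#,r_j,c_{j+1},\dots,c_m\}\bigr)\,\varnothing^\omega
\]
satisfies $\varphi$ iff $j\in g(y)$. Any two maps $g$ are thus distinguished by a suffix, and the words $v_g$ lead to different states.
\end{proof}

For the bounds on pairs, we construct formulae that compute the parity of a limit superior.

\begin{proof}[Proof of Theorem~\ref{thm:lowpairs}]
Let $\Delta$ be a finite set. For each condition $D$ on elements of $\Delta$ that we use, take a proposition $[D]$. Identify each element of $\Delta$ with the letter made of the conditions that it satisfies. Given a map $c\colon\Delta\to[0..N]$ and a word over $\Delta$, let $c^*$ be the largest value of $c$ that occurs infinitely often. We say that a formula is
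\begin{itemize}
\item a \emph{parity formula} for $c$ if, at almost all positions, it holds iff $c^*$ is odd;
\item a \emph{selector} for $c$ if, at almost all positions, it holds iff the current letter has $c=c^*$.
\end{itemize}
Both conditions are required of every word over $\Delta$. If $B$ is a parity formula for the identity on $\Delta=[0..N]$, then the letters form the petals of a flower for $\opG\opF B$. By Lemma~\ref{lem:wagner}.2, every DRA for this formula has at least $\lfloor(N+1)/2\rfloor$ pairs.

1) Let $\Delta$ be the set of numbers with $r=u-1$ bits, and let $p_i$ say that the $i$th most significant bit is $1$. Put
\[
\theta_0=\top,\qquad\theta_i=\theta_{i-1}\land\bigl(p_i\lor\neg\opF(\theta_{i-1}\land p_i)\bigr).
\]
By induction, $\theta_i$ is a selector for the number formed by the first $i$ bits. Indeed, $\theta_{i-1}\land p_i$ holds infinitely often iff the $i$th bit of the largest recurring letter is $1$. In that case $\theta_i$ eventually agrees with $\theta_{i-1}\land p_i$, and otherwise with $\theta_{i-1}\land\neg p_i$. Hence $\opG\opF(\theta_{r-1}\land p_r)$ holds iff the largest recurring letter is odd. This formula has $r+1=u$ distinct temporal subformulae and a flower with $2^{u-1}$ petals.

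2) Let $a_h$ and $b_h$ be the least numbers of binary temporal nodes that suffice for a unary selector and a unary parity formula, respectively, for every map into $[0..2^h]$. For $h=0$, the formulae $[c=1]\Leftrightarrow\opF[c=1]$ and $\opF[c=1]$ show that $a_0,b_0\le1$.

Let $c$ map into $[0..2^{h+1}]$. Both $\lfloor c/2\rfloor$ and $\lceil c/2\rceil$ map into $[0..2^h]$, and both commute with taking the limit superior. Let $A$ be a selector for the first and $B$ a parity formula for the second. The value of $c$ is determined by $\lfloor c/2\rfloor$ and the parity of $\lceil c/2\rceil$. Therefore
\[
A\land\bigl([\lceil c/2\rceil\text{ odd}]\Leftrightarrow B\bigr)\qquad\text{and}\qquad\opF\bigl(A\land[c\text{ odd}]\bigr)
\]
are a selector and a parity formula for $c$. This gives $a_{h+1}\le a_h+b_h$ and $b_{h+1}\le a_h+1$, so $b_h=O(\tau^h)$. Thus $O(\tau^h)$ nodes force $2^{h-1}$ pairs for $h\ge1$.

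3) Define $a_h$ and $b_h$ as before, now for formulae without $\Leftrightarrow$ that need not be unary. Expanding the biconditionals above shows that these numbers are finite, and that $a_0\le2$ and $a_{h+1}\le a_h+2b_h$.

Let $c$ map into $[0..2^{h+5}]$. Write $c=33r+o$ with $o\in[0..32]$, and likewise $c^*=33r^*+o^*$. Let $A$ be a selector and $B$ a parity formula for $r$. For $i\in[1..16]$, let $B_i$ be a parity formula for $\lfloor(c+33-2i)/33\rfloor$, which equals $r+1$ if $o\ge2i$, and $r$ otherwise. All these maps are monotone in $c$ and take values in $[0..2^h]$. Put
\[
\beta=(\neg A\land B)\lor\Bigl(A\land\Bigl([o\text{ even and }r\text{ odd}]\lor\bigvee_{i=1}^{16}\bigl([o=2i-1]\land\neg B_i\bigr)\Bigr)\Bigr).
\]
Consider a sufficiently late position, so that its letter has $c\le c^*$. If $r\neq r^*$ or $o$ is even, then $\beta$ agrees with $B$. If $r=r^*$ and $o=2i-1$, then $\beta$ has the value of $\neg B_i$, which agrees with $B$ iff $o<o^*$. So $\beta$ differs from $B$ infinitely often iff $o^*$ is odd.

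The formula
\[
\neg\bigl(B\opU\neg(\neg B\opU\beta)\bigr)
\]
eventually agrees with $\opF\beta$ if $r^*$ is even, and with $\opG\beta$ if $r^*$ is odd. In both cases, at almost all positions, it holds iff $r^*+o^*$ is odd. It is therefore a parity formula for $c$, and
\[
b_{h+5}\le19b_h+2a_h+2 .
\]
Choose $C\ge2$ such that $b_h\le C\cdot1.9^h$ for $h<5$. If this bound holds up to $h$, then
\[
a_h\le2+2C\,\frac{1.9^h-1}{0.9}\le2.23\,C\cdot1.9^h,\qquad b_{h+5}\le24.46\,C\cdot1.9^h\le C\cdot1.9^{h+5}.
\]
So the bound holds for all $h$, and $O(1.9^h)$ nodes force $2^{h-1}$ pairs. Finally, $\log_{1.9}2>1.07$.
\end{proof}

Corollary~\ref{cor:tight} follows by comparing Theorem~\ref{thm:main} with Theorems~\ref{thm:lowstates} and~\ref{thm:lowpairs}.

\end{document}
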